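\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Imax}{I_{\max}}
\newcommand{\B}{\mathcal B}
\newcommand{\Jj}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\w}{\mathfrak w}
\newcommand{\g}{\mathfrak g}
\newcommand{\YD}{{}^{K}_{K}\mathcal{YD}}

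\title[Nilpotent Hopf ideals and the Hopf coradical]{Nilpotent Hopf ideals, the Hopf coradical and Levi decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field of characteristic zero. We attach to $H$ a rational number $\nu(H)=\nu(H^*)$, constant in connected families, and show that a Hopf subalgebra $L$ contains the coradical exactly when $\nu(L)=\nu(H)$. It follows that a Hopf ideal is nilpotent as soon as its intersection with the Hopf coradical is nilpotent.

For every lifting $A$ of a finite-dimensional Nichols algebra over a semisimple Hopf algebra, all nilpotent Hopf ideals are determined from the constant and linear terms of the deformed relations. This decides when $A^*$ is generated by its coradical, and answers a question of Andruskiewitsch and Angiono for all such liftings.

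Under generation in degree one, only the constant terms matter, every nilpotent Hopf ideal of $A$ splits, and any two splittings are conjugate. Dually, a basic Hopf algebra is then the bosonization of a Nichols algebra over its Hopf coradical.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite-dimensional Hopf algebra over an algebraically closed field $k$ of characteristic zero. The generalized lifting method of Andruskiewitsch and Cuadra \cite{AC} starts from the Hopf coradical $B(H)$, the Hopf subalgebra generated by the coradical $H_0$. Its building blocks are the Hopf algebras with $B(H)=H$; as in \cite{XH}, we say that these satisfy (CG). The annihilator of $B(H)$ is the largest nilpotent Hopf ideal $\Imax(H^*)$ of the dual, which was studied by Chen and Hiss \cite{CH}.

Most known non-semisimple examples with (CG) are basic, that is, dual to pointed Hopf algebras. Andruskiewitsch and Angiono asked for a description of the basic Hopf algebras with (CG) in terms of the deformation parameters of the dual \cite[Question~1]{AA}. Xiong and Hu \cite{XH} recently treated pointed Hopf algebras $A$ with abelian coradical $k\Gamma$. They proved that $\Imax(A)$ is generated by skew-primitive elements, and computed it by contraction maps when every defining relation is deformed by an element of $k\Gamma$. This covers quantum linear spaces and standard liftings of finite Cartan type. It leaves out nonabelian groups, and also those liftings of diagonal type in \cite{AG} whose relations acquire terms outside $k\Gamma$.

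In this paper, we prove a general theorem on the position of the coradical in an arbitrary finite-dimensional Hopf algebra. We use it to answer \cite[Question~1]{AA} for all liftings of Nichols algebras over all semisimple Hopf algebras, and to obtain an analogue of the Levi--Malcev theorem.

Let $e_H\in H$ be the character of the regular representation of $H^*$, divided by $\dim H$. It is an idempotent, and we put
\[
\nu(H)=\langle e_{H^*},e_H\rangle=\frac{\dim e_HH}{\dim H}.
\]
This number is self-dual. We show that $\nu(L)\ge\nu(H)$ for every Hopf subalgebra $L$, with equality if and only if $H_0\subseteq L$, see Theorem~\ref{thm:nu}. Thus $H$ satisfies (CG) precisely when all proper Hopf subalgebras have a larger invariant. By self-duality, the same number detects nilpotent Hopf ideals. Combining the two statements, we find that \emph{a Hopf ideal of $H$ is nilpotent if and only if its intersection with $B(H)$ is nilpotent}, see Theorem~\ref{thm:nilpotent}. No assumption is made on the coradical of $H$ or of $H^*$. The number $\nu$ is also locally constant in families, so that nilpotency of a Hopf ideal is preserved under deformation, see Theorem~\ref{thm:family}.

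The multiplicative property of the regular character that we use is classical; see \cite{Lorenz,EO}. For factorizable Hopf algebras and categories it leads to Steinberg-type modules \cite{CW,EGNO}. We have not found the invariant $\nu$, or its monotonicity, in the literature.

Suppose now that the coradical $K$ of $A$ is a Hopf subalgebra. Then a Hopf ideal is nilpotent exactly when it meets $K$ trivially, so nilpotency can be read off from a presentation. Let $\gr A\cong\B(V)\#K$. Each defining relation $r$ of the Nichols algebra $\B(V)$ is equal in $A$ to a normal form
\[
\kappa(r)=\kappa_0(r)+\kappa_1(r)+\cdots
\]
of lower degree, with constant term $\kappa_0(r)\in K$ and linear term $\kappa_1(r)\in VK$. Theorem~\ref{thm:ideals} classifies the nilpotent Hopf ideals of $A$ in terms of $\kappa_0$ and $\kappa_1$. Theorem~\ref{thm:criterion} then computes $\Imax(A)$, and decides (CG) for $A^*$, by linear algebra. The contraction maps used there are adapted from \cite[Section~5]{XH}.

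All the results described so far are unconditional. The remaining ones assume that finite-dimensional Hopf algebras with coradical $K$ are generated in degree one. For group algebras this is the Andruskiewitsch--Schneider conjecture. It is known for abelian groups \cite{Angiono} and groups of odd order \cite{AHV}, and a proof for all finite groups has been proposed in \cite{ASproof}. Under this hypothesis the linear terms can be ignored: $A^*$ satisfies (CG) if and only if one linear map built from $\kappa_0$ is injective, see Corollary~\ref{cor:constant}.

Finally, under the same hypothesis, every nilpotent Hopf ideal $I$ gives a decomposition $A\cong\B(Z)\#(A/I)$, and the complements of $I$ are conjugate, see Theorem~\ref{thm:levi}. Hence every basic Hopf algebra $H$ is the bosonization of a Nichols algebra over $B(H)$, and it satisfies (CG) exactly when it has no nontrivial nonnegative grading. A Levi-type theorem for the removal of unlinked vertices was proved by Andruskiewitsch, Radford and Schneider \cite[Theorem~2.1]{ARS}. Our proof uses a torus degeneration; degenerations of braided Hopf algebras were related to generation in degree one by Meir \cite{Meir}.

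Section~\ref{sec:prelim} fixes notation and lists the known results that we need. Section~\ref{sec:nu} introduces $\nu$ and proves the general theorems, and Section~\ref{sec:families} treats families. Section~\ref{sec:ideals} classifies the nilpotent Hopf ideals of a lifting, Section~\ref{sec:parameters} derives the criteria in the deformation parameters, and Section~\ref{sec:levi} contains the Levi decomposition.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Notation}
The field $k$ is algebraically closed of characteristic zero. Hopf algebras are finite-dimensional, except for tensor algebras and their bosonizations. We write $J(H)$ for the Jacobson radical, $(H_n)_{n\ge0}$ for the coradical filtration, $H^+=\ker\eps$, and $(U)$ for the ideal generated by a subspace $U$. An ideal is nilpotent if and only if it lies in $J(H)$.

The map $I\mapsto I^\perp=(H/I)^*$ is a bijection from Hopf ideals of $H$ to Hopf subalgebras of $H^*$. Since $J(H)^\perp=(H^*)_0$,
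\begin{equation}\label{eq:dual}
I\text{ is nilpotent}\iff (H^*)_0\subseteq I^\perp .
\end{equation}
In particular $B(H^*)=(H/\Imax(H))^*$, and $H^*$ satisfies (CG) if and only if $\Imax(H)=0$.

\subsection{Standard facts}
The following can be found in \cite{Montgomery,Radford}.
\begin{itemize}
\item[(F1)] A Hopf algebra is free over each Hopf subalgebra (Nichols--Zoeller). A finite-dimensional subbialgebra or quotient bialgebra of a Hopf algebra is a Hopf algebra.
\item[(F2)] The antipode has finite order (Radford). A Hopf algebra $K$ is semisimple if and only if it is cosemisimple, if and only if $S^2=\id$ (Larson--Radford). In that case the regular character of $K^*$ is an integral in $K$, and the category $\YD$ of Yetter--Drinfeld modules is semisimple.
\item[(F3)] A coalgebra map $C\to D$ that is injective on $C_1$ is injective \cite[Theorem~5.3.1]{Montgomery}. There is a coalgebra projection $C\to C_0$ \cite[Theorem~5.4.2]{Montgomery}.
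\end{itemize}

\subsection{Nichols algebras and liftings}
We follow \cite{AS}. Let $K$ be a Hopf algebra and $V\in\YD$. A pre-Nichols algebra of $V$ is a graded Hopf algebra $R$ in $\YD$ with $R(0)=k$ that is generated by $R(1)=V$. It is the Nichols algebra $\B(V)=T(V)/\Jj(V)$ if moreover its space of primitive elements is $\Pp(R)=V$. The construction is functorial in $V$, and $\Jj(U)=\Jj(V)\cap T(U)$ for a submodule $U$ of $V$. If $K$ is semisimple, the bosonization $\B(V)\#K$ is coradically graded.

If the coradical $K$ of $A$ is a Hopf subalgebra, then $K$ is semisimple and $\gr A\cong R\#K$ for a graded Hopf algebra $R$ in $\YD$ with $R(0)=k$ and $\Pp(R)=R(1)$. We call $A$ a lifting of $\B(V)\#K$ when $R=\B(V)$.

\subsection{Generation in degree one}
For a semisimple Hopf algebra $K$, consider the condition
\begin{equation}\tag{G}\label{G}
\text{every finite-dimensional Hopf algebra $A$ with coradical $K$ is generated by $A_1$.}
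\end{equation}
Here $K$ is understood to be a Hopf subalgebra of $A$. Condition \eqref{G} says that every such $A$ is a lifting of a Nichols algebra. By passing to graded duals, it is equivalent to the statement that every finite-dimensional pre-Nichols algebra in $\YD$ is a Nichols algebra; see \cite[Section~5]{AS}. We use \eqref{G} only in Subsection~\ref{subsec:constant} and Section~\ref{sec:levi}.

\section{The regular idempotent}\label{sec:nu}

Let $H$ be any finite-dimensional Hopf algebra. We regard the character $\chi_X$ of a finite-dimensional $H^*$-module $X$ as an element of $H$. Then $\chi_X\chi_Y=\chi_{X\otimes Y}$ and $\eps(\chi_X)=\dim X$.

\subsection{A numerical invariant}

\begin{definition}
Let $e_H=\chi_{H^*}/\dim H\in H$, where $H^*$ is the left regular module. Put
\[
\nu(H)=\langle e_{H^*},e_H\rangle .
\]
\end{definition}

The definition is symmetric, so $\nu(H)=\nu(H^*)$. For $h\in H$, the number $\langle e_{H^*},h\rangle$ is the trace of left multiplication by $h$ on $H$, divided by $\dim H$. Hence
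\begin{equation}\label{eq:rank}
\langle e_{H^*},f\rangle=\frac{\dim fH}{\dim H}\qquad\text{for every idempotent }f\in H.
\end{equation}

\begin{lemma}\label{lem:idempotent}
The following hold.
\begin{itemize}
\item[(1)] $\chi_Xe_H=e_H\chi_X=(\dim X)e_H$ for every $H^*$-module $X$. In particular, $e_H$ is an idempotent and $\eps(e_H)=1$.
\item[(2)] A subcoalgebra of $H$ contains $e_H$ if and only if it contains $H_0$.
\item[(3)] If $\pi:H\to Q$ is a surjective Hopf algebra map, then $\pi(e_H)=e_Q$.
\item[(4)] If $L$ is a Hopf subalgebra of $H$, then $e_Le_H=e_He_L=e_H$. Moreover, $e_L=e_H$ if and only if $H_0\subseteq L$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The $H^*$-modules $X\otimes H^*$ and $H^*\otimes X$ are free of rank $\dim X$.

(2) Write $\chi_{H^*}=\sum_Xm_X\chi_X$, where $X$ runs over the simple $H^*$-modules and $m_X$ is a composition multiplicity. Each $m_X$ is a positive integer, and $\chi_X$ is a nonzero element of the simple subcoalgebra corresponding to $X$. So $e_H$ lies in $H_0$ and has a nonzero component in every simple subcoalgebra. If a subcoalgebra $C$ contains $e_H$, then $C\cap H_0$ is a sum of simple subcoalgebras containing $e_H$, and therefore equals $H_0$.

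(3) By (F1), $H^*$ is free over $Q^*$ of rank $\dim H/\dim Q$. Thus the regular character of $H^*$ restricts to that multiple of the regular character of $Q^*$.

(4) The quotient $L^*$ of $H^*$ is an $H^*$-module with character $(\dim L)e_L$, so the first assertion follows from (1). If $e_L=e_H$, then $H_0\subseteq L$ by (2). Conversely, let $H_0\subseteq L$. Then every simple $H^*$-module is an $L^*$-module, so $e_H$ is a linear combination of characters of $L^*$-modules. Part (1) for $L$ gives $e_He_L=\eps(e_H)e_L=e_L$. Hence $e_L=e_H$.
\end{proof}

By \eqref{eq:rank}, $\nu(H)=\dim(e_HH)/\dim H$. If $H$ is semisimple, then $e_H$ is an integral by (F2), and $\nu(H)=1/\dim H$.

\begin{theorem}\label{thm:nu}
Let $H$ be a finite-dimensional Hopf algebra.
\begin{itemize}
\item[(i)] For every Hopf subalgebra $L$, we have $\nu(L)\ge\nu(H)$, with equality if and only if $H_0\subseteq L$.
\item[(ii)] For every Hopf ideal $I$, we have $\nu(H/I)\ge\nu(H)$, with equality if and only if $I$ is nilpotent.
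\end{itemize}
In particular, $H$ satisfies (CG) if and only if $\nu(L)>\nu(H)$ for every proper Hopf subalgebra $L$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:idempotent}(3), applied to $H^*\to L^*$, gives $\nu(L)=\langle e_{H^*},e_L\rangle$. By Lemma~\ref{lem:idempotent}(4), $f=e_L-e_H$ is an idempotent. Therefore
\[
\nu(L)-\nu(H)=\langle e_{H^*},f\rangle=\frac{\dim fH}{\dim H}\ge0 .
\]
Equality means that $f=0$, which is equivalent to $H_0\subseteq L$. This proves (i). For (ii), apply (i) to $I^\perp\subseteq H^*$, and use $\nu(I^\perp)=\nu(H/I)$, $\nu(H^*)=\nu(H)$ and \eqref{eq:dual}.
\end{proof}

\subsection{Nilpotent Hopf ideals and the Hopf coradical}

\begin{theorem}\label{thm:nilpotent}
Let $H$ be a finite-dimensional Hopf algebra, $L$ a Hopf subalgebra, $I$ a Hopf ideal and $\pi:H\to H/I$ the quotient map.
\begin{itemize}
\item[(i)] Suppose that $H_0\subseteq L$. Then $I$ is nilpotent if and only if $I\cap L$ is nilpotent.
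\item[(ii)] Suppose that $I$ is nilpotent. Then $H_0\subseteq L$ if and only if $(H/I)_0\subseteq\pi(L)$.
\end{itemize}
\end{theorem}

\begin{proof}
Note that $\pi(L)\cong L/(I\cap L)$.

(i) We have $e_{H/I}=\pi(e_H)\in\pi(L)$, so $\pi(L)$ contains $(H/I)_0$ by Lemma~\ref{lem:idempotent}(2). Theorem~\ref{thm:nu}(i) gives $\nu(H)=\nu(L)$ and $\nu(H/I)=\nu(\pi(L))$. Hence $\nu(H/I)=\nu(H)$ if and only if $\nu(\pi(L))=\nu(L)$. Now apply Theorem~\ref{thm:nu}(ii) to $H$ and to $L$.

(ii) Both $I$ and $I\cap L$ are nilpotent, so $\nu(H/I)=\nu(H)$ and $\nu(\pi(L))=\nu(L)$. Now apply Theorem~\ref{thm:nu}(i) to $L\subseteq H$ and to $\pi(L)\subseteq H/I$.
\end{proof}

\begin{corollary}\label{cor:meet}
Suppose that the coradical $K$ of $A$ is a Hopf subalgebra. A Hopf ideal $I$ of $A$ is nilpotent if and only if $I\cap K=0$. Thus $A^*$ satisfies (CG) if and only if $K$ embeds in no proper quotient Hopf algebra of $A$.
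\end{corollary}

\begin{proof}
The semisimple algebra $K$ has no nonzero nilpotent ideal. Apply Theorem~\ref{thm:nilpotent}(i).
\end{proof}

\begin{corollary}\label{cor:supplement}
Suppose that $J(H)$ is a Hopf ideal, for instance that $H$ is basic. Then $B(H)$ is the smallest Hopf subalgebra $L$ with $L+J(H)=H$.
\end{corollary}

\begin{proof}
The Hopf algebra $H/J(H)$ is cosemisimple by (F2). Apply Theorem~\ref{thm:nilpotent}(ii) with $I=J(H)$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $L$ be any finite-dimensional Hopf algebra and $R$ a finite-dimensional Hopf algebra in ${}^L_L\mathcal{YD}$. Then $R_0=k1$ if and only if $R^+$ is nilpotent.
\end{corollary}

\begin{proof}
Let $R_0=k1$. The spaces $R_n\#L$ form a coalgebra filtration of $R\#L$, so $L$ contains the coradical. The Hopf ideal $R^+\#L$ meets $L$ trivially, and is nilpotent by Theorem~\ref{thm:nilpotent}(i). The converse follows by applying this to the dual of $R$.
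\end{proof}

\begin{remark}
These statements fail in characteristic $p>0$. The Hopf algebra $k[x]/(x^p-x)$, with $x$ primitive, has coradical $k1$, but its augmentation ideal is not nilpotent.
\end{remark}

\section{The invariant in families}\label{sec:families}

Let $X$ be a $k$-scheme and $\mathcal H$ a finite locally free Hopf algebra of constant rank $N$ over $X$. We write $\mathcal H_{\bar x}$ for a geometric fiber over $x\in X$. Xiong and Hu showed that (CG) is an open condition on $x$ \cite[Section~4]{XH}. For a prescribed family of Hopf subalgebras or Hopf ideals, we obtain conditions that are both open and closed.

\begin{theorem}\label{thm:family}
Suppose that $X$ is connected. Then $\nu(\mathcal H_{\bar x})$ does not depend on $x$. Moreover, let $\mathcal L$ and $\mathcal Q$ be finite locally free Hopf algebras over $X$.
\begin{itemize}
\item[(i)] Let $\mathcal L\to\mathcal H$ be a Hopf algebra map that is injective on all fibers. If $\mathcal L_{\bar x}$ contains the coradical of $\mathcal H_{\bar x}$ for one $x$, then it does so for all $x$.
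\item[(ii)] Let $\mathcal H\to\mathcal Q$ be a surjective Hopf algebra map. If its kernel is nilpotent on one geometric fiber, then it is nilpotent on all of them.
\end{itemize}
\end{theorem}

\begin{proof}
The traces of left multiplication on $\mathcal H^\vee$ and on $\mathcal H$, divided by $N$, are global sections of $\mathcal H$ and of $\mathcal H^\vee$. Traces commute with base change. Hence the pairing of these sections is a regular function whose value at $x$ is $\nu(\mathcal H_{\bar x})$. All its values lie in $\{1/N,2/N,\ldots,1\}$. Its level sets form a finite partition of $X$ into closed subsets, so it has the same value at all points. The same holds for $\mathcal L$ and $\mathcal Q$. Assertions (i) and (ii) follow from Theorem~\ref{thm:nu}.
\end{proof}

\begin{corollary}
In a connected family, all fibers whose coradical is a Hopf subalgebra have coradicals of the same dimension $d$. If such a fiber exists, then every semisimple Hopf subalgebra of any fiber has dimension at most $d$, with equality only if it is the coradical of that fiber.
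\end{corollary}

\begin{proof}
If $H_0$ is a Hopf subalgebra, then $\nu(H)=\nu(H_0)=1/\dim H_0$. Apply Theorems~\ref{thm:family} and~\ref{thm:nu}(i).
\end{proof}

\section{Nilpotent Hopf ideals of liftings}\label{sec:ideals}

From now on, $A$ is a finite-dimensional Hopf algebra whose coradical $K$ is a Hopf subalgebra, and $\gr A\cong R\#K$. The word submodule refers to the category $\YD$.

\subsection{Skew-primitive elements}
The space
\[
P_A=\{a\in A^+:\Delta(a)-a\otimes1\in K\otimes A\}
\]
lies in $A_1$. It is an object of $\YD$, with the adjoint action and the coaction $a\mapsto\Delta(a)-a\otimes1$, and $P_A\cap K=K^+$.

\begin{lemma}\label{lem:V}
Put $V=(S^2-\id)P_A$. Then $P_A=K^+\oplus V$ in $\YD$, and $S^2-\id$ is bijective on $V$. The map $A_1\to A_1/A_0$ identifies $V$ with $R(1)$, and $A_1=K\oplus VK$.
\end{lemma}

\begin{proof}
The Hopf algebra automorphism $S^2$ has finite order and fixes $K$ pointwise. So it is a diagonalizable automorphism of $P_A$ in $\YD$. Its fixed space, together with $K$, generates a Hopf subalgebra on which $S^2=\id$. By (F2) this Hopf subalgebra is cosemisimple, and therefore equals $K$. Hence the fixed space is $K^+$, which proves the first two assertions.

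Choose a coalgebra projection $p:A\to K$. For $a\in A_1\cap\ker p$, we have
\[
\Delta(a)=(p\otimes\id)\Delta(a)+(\id\otimes p)\Delta(a).
\]
Thus $A_1\cap\ker p$ is a $K$-bicomodule isomorphic to $A_1/A_0=R(1)\#K$. Its right coinvariants lie in $P_A$ and map onto $R(1)$. Conversely, the class of an element of $P_A$ is right coinvariant. Hence $P_A/K^+\cong R(1)$.
\end{proof}

We keep this canonical copy of $V$ in $A$. Put $\T=T(V)\#K$, graded by $\deg V=1$ and $\deg K=0$. The inclusions of $V$ and $K$ define a Hopf algebra map $\varphi:\T\to A$. For a submodule $W\subseteq V$, the ideal $(W)$ of $A$ is a Hopf ideal.

\begin{lemma}\label{lem:first}
Let $I$ be a Hopf ideal of $A$ with $I\cap K=0$. Then $W=I\cap V$ is a submodule and $I\cap A_1=WK$. If $I\ne0$, then $W\ne0$.
\end{lemma}

\begin{proof}
Give $A/I$ the quotient filtration. The graded Hopf algebra map $\gr A\to\gr(A/I)$ is bijective in degree zero. Its kernel in degree one is $(I\cap A_1+K)/K$. This is a Hopf sub-bimodule of $V\#K$, so it equals $W'\#K$ for a submodule $W'$ of $V$. Clearly $W\subseteq W'$, and $W'$ is stable under $S^2$.

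For $w\in W'$, there is $c\in K$ with $w-c\in I$. Then $(S^2-\id)w=(S^2-\id)(w-c)\in I$. Since $S^2-\id$ is bijective on $W'$, we obtain $W'=W$. As $I\cap K=0$, it follows that $I\cap A_1=WK$. The last assertion follows from (F3).
\end{proof}

The next criterion needs no assumption on $R$. In particular, it applies to every basic Hopf algebra $A^*$.

\begin{corollary}\label{cor:collapse}
$A^*$ satisfies (CG) if and only if $(W)\cap K\ne0$ for every simple submodule $W$ of $V$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{cor:meet} and Lemma~\ref{lem:first}.
\end{proof}

\subsection{Normal forms of the relations}\label{subsec:normal}
Assume from now on that $A$ is a lifting of $\B(V)\#K$. Put $\g=\End_{\YD}(V)$, a semisimple algebra. The reductive group $\mathcal G=\g^\times$ acts on $T(V)$ and preserves $\Jj(V)$. We fix two graded $\mathcal G$-stable subspaces of $T(V)$:
\begin{itemize}
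\item a finite-dimensional subspace $M\subseteq\Jj(V)$ that generates $\Jj(V)$ as an ideal;
\item a complement $N$ of $\Jj(V)$ in $T(V)$.
\end{itemize}
They exist because $\mathcal G$ is reductive and $\B(V)$ is finite-dimensional. Note that $N(0)=k$ and $N(1)=V$. When $\mathcal G$ is a torus, one can take for $M$ the span of any multihomogeneous defining relations, and for $N$ the span of multihomogeneous representatives of a basis of $\B(V)$, such as PBW monomials.

Since $\gr A\cong\B(V)\#K$, the map $\varphi$ restricts to bijections $N_{\le n}\otimes K\to A_n$. Let
\[
\rho:\T\longrightarrow N\otimes K
\]
be the projection along $\ker\varphi$. It does not raise the degree, and it lowers the degree on $\Jj(V)\otimes K$. Put $\kappa=\rho|_M$. The ideal $\Jj(V)\otimes K$ of $\T$ is spanned by the elements $arb$ with $a,b\in\T$ and $r\in M$, and
\begin{equation}\label{eq:reduce}
\rho(arb)=\rho(a\,\kappa(r)\,b).
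\end{equation}
Induction on the degree shows that $A=\T/(r-\kappa(r):r\in M)$. Thus $\kappa$ records the deformation parameters of $A$. Let
\[
\kappa_0:M\to K,\qquad\kappa_1:M\to V\otimes K
\]
be its components of degree zero and one.

For a submodule $W\subseteq V$, write $\langle W\rangle$ for the ideal of $T(V)$ generated by $W$. A decomposition $V=U\oplus W$ in $\YD$ defines a bigrading of the Hopf algebra $\T$ by $U$-degree and $W$-degree. The spaces $\Jj(V)$, $M$ and $N$ are bigraded, because they are $\mathcal G$-stable. The ideal $\langle W\rangle$ is the part of $T(V)$ of positive $W$-degree. Consequently
\[
N=N_U\oplus(N\cap\langle W\rangle),
\]
where $N_U=N\cap T(U)$ is a complement of $\Jj(U)$ in $T(U)$.

\begin{definition}
A submodule $W\subseteq V$ is \emph{admissible} if
\[
\kappa_0(M\cap\langle W\rangle)=0\quad\text{and}\quad
\kappa_1(M\cap\langle W\rangle)\subseteq W\otimes K .
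\]
\end{definition}

\begin{lemma}\label{lem:stable}
Let $W$ be admissible and put $\w=\langle W\rangle\otimes K$. Then $\rho(\w)\subseteq\w$.
\end{lemma}

\begin{proof}
Fix a complement $U$ of $W$. We argue by induction on the degree $n$. The assertion is clear for $n\le1$. Let $n\ge2$, and assume that $\rho(\w_{<n})\subseteq\w$.

We first show that $\kappa(r)\in\w$ for $r\in M\cap\langle W\rangle$ of degree $n$. The space $\varphi(\w_{<n})$ is a coideal of $A_{n-1}=\varphi(\T_{<n})$. Let $C$ be the quotient coalgebra, filtered by the degree. The inductive hypothesis gives
\[
\varphi(\w_{<n})=\varphi\bigl((N\cap\langle W\rangle)_{<n}\otimes K\bigr).
\]
Hence $(N_U)_{<n}\otimes K\to C$ is bijective, and $\gr C$ is the part of $\B(U)\#K$ of degree less than $n$.

Write
\[
\Delta(r)=r\otimes1+r_{(-1)}\otimes r_{(0)}+\partial,
\qquad\partial\in\bigoplus_{0<i<n}\T(i)\otimes\T(n-i).
\]
Since $\Delta$ preserves the $W$-degree, $\partial\in\w_{<n}\otimes\T_{<n}+\T_{<n}\otimes\w_{<n}$. The elements $r$ and $r_{(0)}$ lie in $\Jj(V)$ and have degree $n$, so $\varphi$ maps them into $A_{n-1}$. Therefore the class $c\in C$ of $\varphi(r)$ satisfies
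\[
\Delta(c)\in c\otimes1+K\otimes C .
\]
If $c$ had filtration degree $m\ge2$, the coproduct of its leading term would have no component of bidegree $(i,m-i)$ with $0<i<m$. This is impossible, since $\B(U)\#K$ is coradically graded. So $c$ has degree at most one. Under the bijection above, $c$ is the component of $\kappa(r)$ of $W$-degree zero. Its terms of degree zero and one vanish by admissibility. Hence $c=0$, that is, $\kappa(r)\in\w$.

The degree $n$ part of $\w$ is spanned by elements of $N\otimes K$, which are fixed by $\rho$, and by products $arb$ with bihomogeneous factors, where $r\in M$ and at least one factor lies in $\w$. If $r\in\w$, then $\kappa(r)\in\w$ by the preceding argument or by induction. In all cases $a\kappa(r)b\in\w_{<n}$. Equation \eqref{eq:reduce} and the inductive hypothesis give $\rho(arb)\in\w$.
\end{proof}

\begin{theorem}\label{thm:ideals}
Let $A$ be a finite-dimensional lifting of $\B(V)\#K$, where $K$ is any semisimple Hopf algebra. The maps
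\[
I\longmapsto I\cap V,\qquad W\longmapsto(W)
\]
are mutually inverse bijections between the nilpotent Hopf ideals of $A$ and the admissible submodules of $V$. For admissible $W$, the quotient $A/(W)$ is a lifting of $\B(V/W)\#K$.
\end{theorem}

\begin{proof}
Let $W$ be admissible. By Lemma~\ref{lem:stable},
\[
(W)=\varphi(\w)=\varphi\bigl((N\cap\langle W\rangle)\otimes K\bigr).
\]
Hence $(W)\cap K=0$ and $(W)\cap V=W$. By Corollary~\ref{cor:meet}, $(W)$ is nilpotent.

Conversely, let $I$ be a nilpotent Hopf ideal. Then $I\cap K=0$. Put $W=I\cap V$ and choose a complement $U$. Consider the composition
\[
\B(U)\#K\longrightarrow\B(V)\#K\cong\gr A\longrightarrow\gr(A/I),
\]
where $A/I$ has the quotient filtration. It is surjective, because $U$, $W$ and $K$ generate $\gr A$ and $W$ maps to zero. It is injective in degrees zero and one by Lemma~\ref{lem:first}, and so bijective by (F3). Since $\gr(A/I)$ is coradically graded, the quotient filtration is the coradical filtration, and $A/I$ is a lifting of $\B(U)\#K$.

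It follows that $N_U\otimes K\to A/I$ is bijective. Since $I$ contains $\varphi((N\cap\langle W\rangle)\otimes K)$, it is equal to this space, and $I=(W)$. For $r\in M\cap\langle W\rangle$ we have $\varphi(r)\in I$, so $\kappa(r)\in\langle W\rangle\otimes K$. Taking components of degree zero and one shows that $W$ is admissible.
\end{proof}

\section{Criteria in the deformation parameters}\label{sec:parameters}

We keep the notation of Subsection~\ref{subsec:normal}. By Theorem~\ref{thm:ideals}, it remains to find the largest admissible submodule.

\subsection{Contraction maps}
For $f\in\g$, let $\delta_f$ be the derivation of $T(V)$ extending $f$. These derivations give the action of the Lie algebra of $\mathcal G$, so they preserve $M$. For a linear map $\beta:M\to Y$, define
\[
\Psi_\beta:\g\longrightarrow\Hom_k(\g\otimes M,Y),\qquad
\Psi_\beta(f)(g\otimes r)=\beta(\delta_{fg}r),
\]
and put $W(\beta)=\sum_{f\in\ker\Psi_\beta}f(V)$.

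\begin{lemma}\label{lem:contraction}
A submodule $W\subseteq V$ satisfies $\beta(M\cap\langle W\rangle)=0$ if and only if $W\subseteq W(\beta)$.
\end{lemma}

\begin{proof}
Let $p\in\g$ be an idempotent with image $W$. Then $\delta_p$ multiplies a bihomogeneous element by its $W$-degree, so $\delta_p(M)=M\cap\langle W\rangle$. Also $\delta_{pg}(M)\subseteq M\cap\langle W\rangle$ for all $g\in\g$. Hence $\beta(M\cap\langle W\rangle)=0$ if and only if $p\in\ker\Psi_\beta$.

The kernel of $\Psi_\beta$ is a right ideal of the semisimple algebra $\g$. It therefore equals $q\g$ for an idempotent $q$, and $W(\beta)=q(V)$. Finally, $p\in q\g$ if and only if $p(V)\subseteq q(V)$.
\end{proof}

Define submodules of $V$ by $W_0=V$ and $W_{j+1}=W(\beta_j)$, where
\[
\beta_j:M\longrightarrow K\oplus\bigl((V/W_j)\otimes K\bigr),\qquad
\beta_j(r)=\bigl(\kappa_0(r),\ \kappa_1(r)+W_j\otimes K\bigr).
\]
In particular, $W_1=W(\kappa_0)$.

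\begin{theorem}\label{thm:criterion}
Let $A$ be a finite-dimensional lifting of $\B(V)\#K$, where $K$ is any semisimple Hopf algebra. The sequence $(W_j)$ is decreasing. If $W_\infty$ is its stable value, then
\[
\Imax(A)=(W_\infty),\qquad\dim B(A^*)=\dim\B(V/W_\infty)\cdot\dim K .
\]
In particular, $A^*$ satisfies (CG) if and only if $W_\infty=0$.
\end{theorem}

\begin{proof}
If $W_j\subseteq W_{j-1}$, then $\ker\beta_j\subseteq\ker\beta_{j-1}$, and so $W_{j+1}\subseteq W_j$. When $W_{j+1}=W_j$, Lemma~\ref{lem:contraction} says that $W_j$ is admissible. If $W$ is admissible and $W\subseteq W_j$, then $\beta_j(M\cap\langle W\rangle)=0$, so $W\subseteq W_{j+1}$. Hence $W_\infty$ is the largest admissible submodule. Apply Theorem~\ref{thm:ideals} and $B(A^*)=(A/\Imax(A))^*$.
\end{proof}

\subsection{Reduction to the constant terms}\label{subsec:constant}
In this subsection we assume that $K$ satisfies \eqref{G}. We show that the sequence $(W_j)$ stabilizes at $W_1$, and that this is explained by a grading of $A$.

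\begin{lemma}\label{lem:zero}
If $\kappa_0=0$, then $\kappa=0$.
\end{lemma}

\begin{proof}
The submodule $V$ is admissible. By Theorem~\ref{thm:ideals}, the ideal $(V)$ is nilpotent and $A/(V)\cong K$. Thus $A=R'\#K$, where $R'$ is the algebra of coinvariants. Since $V\subseteq R'$ and $A=\varphi(T(V))K$, we have $R'=\varphi(T(V))$.

The augmentation ideal $\mathfrak m$ of $R'$ is nilpotent, and its powers form a Hopf filtration in $\YD$. The associated graded Hopf algebra is a pre-Nichols algebra of $V'=\mathfrak m/\mathfrak m^2$. By \eqref{G} it equals $\B(V')$. Now $V'$ is a quotient of $V$, and
\[
\dim\B(V')=\dim R'=\dim\B(V).
\]
So the surjection $\B(V)\to\B(V')$ is bijective, and $V'=V$.

It follows that $\varphi$ induces bijections $N(j)\to\mathfrak m^j/\mathfrak m^{j+1}$, and that $\varphi(r)\in\mathfrak m^{n+1}=\varphi(N_{>n})$ for $r\in M$ of degree $n$. On the other hand, $\varphi(r)\in\varphi(N_{<n}\otimes K)$. Hence $\varphi(r)=0$.
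\end{proof}

\begin{theorem}\label{thm:grading}
Assume \eqref{G}, and let $V=U\oplus W$ in $\YD$. The following are equivalent:
\begin{itemize}
\item[(i)] $W\subseteq J(A)$;
\item[(ii)] $\kappa_0(M\cap\langle W\rangle)=0$;
\item[(iii)] $A$ has a Hopf algebra grading in which $K$ and $U$ have degree zero and $W$ has degree one.
\end{itemize}
\end{theorem}

\begin{proof}
If (iii) holds, the elements of positive degree form a nilpotent ideal, which gives (i). If (i) holds, then $(W)$ is a nilpotent Hopf ideal. By Theorem~\ref{thm:ideals}, $W$ lies in an admissible submodule, which gives (ii).

Assume (ii). Write $\rho=\sum_s\rho_s$, where $\rho_s$ lowers the bidegree by $s=(s_1,s_2)\in\mathbb Z^2$. Here $s_1$ refers to $U$ and $s_2$ to $W$. Let $\Sigma$ be the finite set of all $s$ with $\rho_s|_M\ne0$. Every $s\in\Sigma$ satisfies $s_1+s_2>0$. By \eqref{eq:reduce} and induction on the degree, $\rho_s\ne0$ implies that $s$ lies in the monoid generated by $\Sigma$. It suffices to show that $s_2=0$ for all $s\in\Sigma$. Indeed, $\rho$ then preserves the $W$-degree, so $\ker\varphi$ is homogeneous for this degree and (iii) follows.

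Suppose not. Then the maximum or the minimum of $s_2/(s_1+s_2)$ on $\Sigma$ is a number $\mu\ne0$. For a suitable choice of sign, the linear form
\[
\ell(s)=\pm\bigl(\mu(s_1+s_2)-s_2\bigr)
\]
is nonnegative on $\Sigma$ and vanishes at some element of $\Sigma$. Put
\[
\rho'=\sum_{\ell(s)=0}\rho_s .
\]
This is a projection of $\T$ onto $N\otimes K$, and $\rho'|_M\ne0$.

Since $\ker\rho$ is a bi-ideal, we have
\[
\rho(xy)=\rho(\rho(x)\rho(y)),\qquad
(\rho\otimes\rho)\Delta=(\rho\otimes\rho)\Delta\rho,\qquad
\eps=\eps\rho .
\]
The structure maps of $\T$ preserve the bidegree, and $\ell(s)\ge0$ whenever $\rho_s\ne0$. Taking the components with $\ell=0$, we obtain the same three identities for $\rho'$. Hence $\ker\rho'$ is a bi-ideal, and $A'=\T/\ker\rho'$ is a Hopf algebra by (F1).

The projection $\rho'$ lowers the degree on $\Jj(V)\otimes K$. So the degree filtration of $A'$ has associated graded Hopf algebra $\B(V)\#K$, and $A'$ is a lifting. The image of $V=(S^2-\id)V$ in $A'$ is the submodule of Lemma~\ref{lem:V}. Therefore the deformation parameters of $A'$ are $\kappa'=\rho'|_M$.

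Let $r\in M$ have bidegree $s$. If $\ell(s)\ne0$, then $\kappa'_0(r)=0$ by the definition of $\rho'$. If $\ell(s)=0$, then $s_2=\mu(s_1+s_2)\ne0$. In this case $r\in\langle W\rangle$, and $\kappa'_0(r)=\kappa_0(r)=0$ by (ii). Thus $\kappa'_0=0$. Lemma~\ref{lem:zero}, applied to $A'$, gives $\kappa'=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:constant}
Assume \eqref{G}. Then $\Imax(A)=(W(\kappa_0))$, and $A^*$ satisfies (CG) if and only if $\Psi_{\kappa_0}$ is injective.

Suppose in addition that $V=V_1\oplus\cdots\oplus V_\theta$ with pairwise non-isomorphic simple summands, and let $M=\bigoplus_\alpha M_\alpha$ be the decomposition by multidegree. Then $A^*$ satisfies (CG) if and only if
\[
\bigcup_{\kappa_0(M_\alpha)\ne0}\{i:\alpha_i>0\}=\{1,\ldots,\theta\}.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:grading} and Lemma~\ref{lem:contraction}, $W(\kappa_0)$ is the largest submodule of $V$ contained in $J(A)$. By Theorem~\ref{thm:ideals}, it generates $\Imax(A)$. In the second situation, the $V_i$ are the only simple submodules, and $M\cap\langle V_i\rangle=\bigoplus_{\alpha_i>0}M_\alpha$.
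\end{proof}

\begin{remark}
If $K=k\Gamma$ with $\Gamma$ abelian, then \eqref{G} holds by \cite{Angiono}, and $\g$ is the product of the endomorphism algebras of the isotypic components $V_g^\chi$. When $\kappa=\kappa_0$, Corollary~\ref{cor:constant} is the contraction criterion of \cite[Section~5]{XH}. For an arbitrary lifting over $\Gamma$, it says that the same criterion holds once all terms outside $k\Gamma$ are deleted from the normal forms of the relations.
\end{remark}

\section{Levi decompositions}\label{sec:levi}

In this section $K$ satisfies \eqref{G}. Every finite-dimensional Hopf algebra $A$ with coradical $K$ is then a lifting of a Nichols algebra, so the results of Section~\ref{sec:parameters} apply to it.

\begin{theorem}\label{thm:levi}
Assume \eqref{G}. Let $I$ be a nilpotent Hopf ideal of $A$, and put $Q=A/I$ and $W=I\cap V$.
\begin{itemize}
\item[(i)] The quotient map $\pi:A\to Q$ has a Hopf algebra section. For each section, $A\cong\B(Z)\#Q$ for some $Z\in{}^Q_Q\mathcal{YD}$.
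\item[(ii)] The sections correspond bijectively to the complements $U$ of $W$ in $V$. The image of a section is the subalgebra generated by $K$ and $U$.
\item[(iii)] Any two sections differ by a Hopf algebra automorphism of $A$ that induces the identity on $Q$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $U$ be a complement of $W$. Theorem~\ref{thm:grading} gives a grading $A=\bigoplus_{n\ge0}A(n)$ by $W$-degree. The Hopf subalgebra $A(0)$ is generated by $K$ and $U$, and $\bigoplus_{n>0}A(n)=(W)=I$ by Theorem~\ref{thm:ideals}. So $\pi$ maps $A(0)$ isomorphically onto $Q$, which gives a section.

Conversely, let $\sigma$ be a section. The subcoalgebra $\sigma\pi(K)$ is cosemisimple, so it lies in $K$, and $\sigma\pi|_K=\id$. Hence $\sigma\pi$ preserves $P_A$. It commutes with $S^2$, and therefore restricts to an idempotent endomorphism of $V$ in $\YD$ with kernel $W$. Put $U=\sigma\pi(V)$. Since $K$ and $V$ generate $A$, the image of $\sigma$ is generated by $K$ and $U$. This proves (ii).

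Fix $U$ and identify $Q$ with $A(0)$. Then $A=R'\#Q$, where $R'$ is a graded Hopf algebra in ${}^Q_Q\mathcal{YD}$ with $R'(0)=k$. Put $Z=R'(1)$. Since $W\subseteq Z$, and $A$ is generated by $Q$ and $W$, the algebra $R'$ is generated by $Z$.

Suppose that $\Pp(R')\cap R'(n)\ne0$ for some $n\ge2$. This space is a $Q$-comodule, so it contains a simple subcomodule $Y$. The coaction of $Y$ takes values in $Q_0\otimes Y=K\otimes Y$. Thus $\Delta(y)\in y\otimes1+K\otimes A$ for $y\in Y$, and $Y\subseteq P_A$. But $P_A=K^+\oplus V\subseteq A(0)\oplus A(1)$, a contradiction. Hence $R'=\B(Z)$, which proves (i).

For a complement $U$, let $\gamma_U$ be the Hopf algebra automorphism of $A$ acting by $2^n$ on $A(n)$. It induces the identity on $Q$. Let $U'$ be a second complement and put $\alpha=\gamma_U\gamma_{U'}^{-1}$. Write $u\in U$ as $u=u'+w$ with $u'\in U'$ and $w\in W$. Then
\[
\alpha(u)=\gamma_U\bigl(u-\tfrac12w\bigr)=u-w=u'.
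\]
So $\alpha$ fixes $K$ and maps $U$ onto $U'$. Assertion (iii) follows from (ii).
\end{proof}

\begin{corollary}\label{cor:basic}
Let $H$ be a finite-dimensional Hopf algebra such that $J(H)$ is a Hopf ideal and $K=(H/J(H))^*$ satisfies \eqref{G}. Then
\[
H\cong\B(Z)\#B(H)
\]
for a Yetter--Drinfeld module $Z$ over $B(H)$. Moreover, $H$ satisfies (CG) if and only if it has no Hopf algebra grading $H=\bigoplus_{n\ge0}H(n)$ with $H(0)\ne H$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:levi} to $A=H^*$ and $I=\Imax(A)$, so that $Q^*=B(H)$. The dual of the bosonization of a finite-dimensional Nichols algebra over $Q$ is the bosonization of a Nichols algebra over $Q^*$. This gives the decomposition, and a nontrivial grading whenever $B(H)\ne H$. Conversely, for any nonnegative grading, $H(0)$ is a Hopf subalgebra containing $H_0$.
\end{proof}

\begin{remark}
For a basic Hopf algebra $H$, the hypothesis of Corollary~\ref{cor:basic} is the Andruskiewitsch--Schneider conjecture for the group $G(H^*)$. The corollary is thus unconditional when this group is abelian or of odd order \cite{Angiono,AHV}, and it holds for all basic Hopf algebras by the main theorem announced in \cite{ASproof}. It says that $H$ is isomorphic to the graded Hopf algebra of its standard filtration. So the last step of the method of \cite{AC}, the computation of liftings, produces no further basic Hopf algebras. The analogous splitting over the coradical fails for pointed Hopf algebras, as $u_q(\mathfrak{sl}_2)$ shows.
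\end{remark}

\end{document}
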